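\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\cL{{\cal L}}\def\cN{{\cal N}}\def\cS{{\cal S}}
\def\cH{{\cal H}}\def\cQ{{\cal Q}}\def\cD{{\cal D}}
\def\da{{\dot\alpha}}\def\tr{{\rm tr}\,}\def\half{\tfrac12}
\def\av#1{\langle #1\rangle}\def\sm{{\sf m}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Cubic interaction vertex of light cone gauge

\medskip
$IIB$ supergravity in $AdS_5\times S^5$ background}

\vspace{1cm}
{\bf Abstract}
\end{center}

\noindent
The cubic interaction vertex of type $IIB$ supergravity in $AdS_5\times S^5$
is found in closed form in light cone superspace. One superfield expression
contains all component fields and all Kaluza-Klein levels, and the
$psu(2,2|4)$ superalgebra is shown to close to first order in the coupling.
Local cubic vertices with any number of derivatives are classified. Up to
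field redefinitions, each of them is this vertex multiplied by a polynomial in
the $S^5$ Laplacians of the three fields. In particular, the two-derivative
vertex is unique.

\bigskip
{\bf Introduction}.
Metsaev \cite{met} described the free fields of $IIB$ supergravity in
$AdS_5\times S^5$ by a single light cone scalar superfield. The first problem
he left open was to extend this description to cubic interactions. In flat
space the corresponding vertex was found by Green and Schwarz, and it is the
supergravity limit of the light cone superstring vertex \cite{gs}. Its plane
wave counterpart is also known \cite{pp}. In AdS space, light cone cubic
vertices have been constructed for massless fields in four dimensions
\cite{met4,kn}.

Cubic couplings in $AdS_5\times S^5$ have so far been computed in components.
Those of chiral primaries with themselves and with other bosonic towers were
obtained in \cite{lmrs}. Exceptional field theory gives a general method
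\cite{dms}, which has recently produced the couplings of all scalar towers
\cite{dub}. On the boundary, the three-point function of half-BPS multiplets is
fixed by symmetry up to a constant and obeys a $U(1)$ selection rule
\cite{hsw}. To our knowledge, no local bulk vertex has been written down that
contains all the fields and realizes the full superalgebra.

In this paper we construct such a vertex, eq.~(\ref{vertex}), and we classify
all local cubic deformations of the free theory. As in \cite{gs,met4},
interactions are defined by closure of the symmetry algebra. We do not derive
them by gauge fixing the covariant theory. As usual in the light cone approach,
we ignore modes with $p^+=0$ and boundary terms at $z=0$.

The calculation becomes short once all kinematical symmetries are manifest.
They form an ${\cal N}=4$ super-Poincar\'e algebra with dilatation and $su(4)$,
whose Lorentz subalgebra $sl(2,C)$ acts on the transverse space $H^3$. For free
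bosonic fields, a light cone formalism with manifest isometries of this space
was given in \cite{metgen}. Our form of the free supercharges was suggested by
the oscillator construction of the massless multiplet \cite{gm}.

\medskip
{\bf Covariant form of the free generators and notation}.
We work at $x^+=0$. The superfield of \cite{met}, here called $\Phi_{\rm M}$,
depends on $p^+,p,\bar p,z$, on $y\in S^5$, and on Grassmann momenta
$\lambda_i,\tau_i$ with derivatives $\theta^i,\chi^i$. We take from \cite{met}
the free realization of $psu(2,2|4)$ on $\Phi_{\rm M}$, with its invariant
bilinear form and reality condition. Its dynamical supercharges are
$$
Q^{-i}=\bar p\theta^i+\frac1{\sqrt2}\Bigl(\chi^i\partial_z
+\frac{[\chi^i,A]}{2z}\Bigr),\qquad
Q^-_i=\frac{p}{p^+}\lambda_i-\frac1{\sqrt2p^+}\Bigl(\tau_i\partial_z
+\frac{[\tau_i,A]}{2z}\Bigr),
$$
where $A=l^i{}_jl^j{}_i+4\tau_il^i{}_j\chi^j+(\chi\tau-2)^2-\frac14$ and
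$l^i{}_j$ is the orbital momentum on $S^5$. The matrix $L_i{}^j\equiv-l^j{}_i$
is traceless and obeys
\begin{equation}\label{LL}
[L_i{}^j,L_k{}^n]=\delta_k^jL_i{}^n-\delta_i^nL_k{}^j\,,\qquad
L^2=\tfrac14C+2L\,.
\end{equation}
Here $C=\tr L^2$ is minus the Laplacian on $S^5$. It equals $l(l+4)$ at
Kaluza-Klein level $l$ and commutes with all generators. We suppress $su(4)$
indices when possible, treating lower indices as columns and upper ones as rows.

Pass to the representation $p=-\partial_{\bar w}$, $\bar p=\partial_w$, put
$\zeta=z/\sqrt2$, and introduce
\begin{equation}\label{kxi}
k_{\alpha\da}=p^+\begin{pmatrix}1&\bar w\\ w&w\bar w+\zeta^2\end{pmatrix},
\qquad
\xi_\alpha=\begin{pmatrix}\lambda\\ w\lambda+\zeta\tau\end{pmatrix},
\qquad
\Phi_{\rm M}=p^+\zeta^{-3/2}\,\Phi(k,\xi,y)\,.
\end{equation}
We write $\partial^\alpha=\partial/\partial\xi_\alpha$,
$\partial^{\alpha\da}=\partial/\partial k_{\alpha\da}$ and
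$m_\beta{}^\alpha=k_{\beta\da}\partial^{\alpha\da}
+\xi_{\beta i}\partial^{\alpha i}$.
The generators $P^+,-J^{+x},J^{+\bar x},K^+$ are the entries of $k$. The
kinematical supercharges $Q^+,S^+$ become $\cQ_\alpha=\xi_\alpha$ and
$\bar\cQ_\da=k_{\alpha\da}\partial^\alpha$. The boost is
$J^{+-}=k\partial_k+\half\xi\partial_\xi$, and $P,\bar P,K,\bar K,D,J^{x\bar x}$
span the $sl(2,C)$ acting on spinor indices. The sixteen dynamical supercharges
are
\begin{equation}\label{free}
\cS^\alpha=m_\beta{}^\alpha\partial^\beta-\partial^\alpha L\,,\qquad
\bar\cS^\da=\xi_\alpha\partial^{\alpha\da}+(k^{-1})^{\da\alpha}L\xi_\alpha\,.
\end{equation}

To check this, let $N_\tau=\tau\chi$. On $\Phi$ the generators of \cite{met}
read
\begin{align*}
Q^{-i}&=\bigl[\theta\partial_w+\half\chi(\partial_\zeta+\zeta^{-1}(N_\tau-4))
-\zeta^{-1}\chi L\bigr]^i,\\
-p^+Q^-_i&=\bigl[\lambda\partial_{\bar w}
+\half\tau(\partial_\zeta-\zeta^{-1}N_\tau)+\zeta^{-1}L\tau\bigr]_i\,,\\
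-K&=\zeta^2\partial_{\bar w}
+w(p^+\partial_{p^+}-w\partial_w-\zeta\partial_\zeta+\lambda\theta)
+\zeta\tau\theta\,.
\end{align*}
The chain rule gives $\partial^1=\theta-w\chi/\zeta$, $\partial^2=\chi/\zeta$,
$m_1{}^2=\partial_w=\bar P$, $m_2{}^1=-K$ and
$m_2{}^2=w\partial_w+\half\zeta\partial_\zeta+\half N_\tau$. It also gives
$p^+\xi_\alpha\partial^{\alpha\dot2}=\lambda\partial_{\bar w}
+\half\tau(\partial_\zeta-N_\tau/\zeta)$ and
$(k^{-1}\xi)^{\dot2}=\tau/(p^+\zeta)$. Hence $\cS^{2i}=Q^{-i}$ and
$\bar\cS^{\dot2}_i=-Q^-_i$. The conjugates $P,\bar K$ act on dotted indices, and
the other components of (\ref{free}) follow by $sl(2,C)$ covariance. In this
notation
\begin{equation}\label{alg}
\{\cS,\cS\}=\{\bar\cS,\bar\cS\}=0\,,\qquad
\{\cS^{\alpha i},\bar\cS^\da_j\}=\delta^i_j\cH^{\alpha\da}\,,\qquad
\cH^{2\dot2}=P^-\,,
\end{equation}
and $[\cQ_\beta,\cH^{\alpha\da}]=-\delta_\beta^\alpha\bar\cS^\da$,
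$[\bar\cQ_{\dot\beta},\cH^{\alpha\da}]=-\delta_{\dot\beta}^\da\cS^\alpha$.
Up to the sign of $p^+$, the measure in the invariant bilinear form is
$d^4k\,d^8\xi\,dS^5$.

\medskip
{\bf Equations for cubic vertices}.
With coupling $g$, a generator $G$ receives the correction
$$
g\int\prod_{a=1}^3d^4k_a\,d^8\xi_a\,dS^5_a\;
V_G(1,2,3)\prod_{a=1}^3\Phi(-k_a,-\xi_a,y_a)\,,
$$
where $V_G=0$ for kinematical $G$. The free generators act on kernels as
$G=G_1+G_2+G_3$. The algebra closes to order $g$ if
\begin{equation}\label{coc}
G\,V_{G'}\mp G'\,V_G=V_{[G,G'\}}\,.
\end{equation}
Field redefinitions give the trivial solutions $V_G=GF$, where $F$ is a local
kernel annihilated by the kinematical generators.

Equations (\ref{coc}) are equivalent to two conditions on the supercharges.

(a) The kernels $V_\cS,V_{\bar\cS}$ are annihilated by $k,\cQ,\bar\cQ$, and they
transform like $\cS,\bar\cS$ under $sl(2,C)$, $su(4)$ and $J^{+-}$.

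(b) The order $g$ terms in $\{\cS,\cS\}$, in $\{\bar\cS,\bar\cS\}$ and in the
$su(4)$ traceless part of $\{\cS,\bar\cS\}$ vanish.

\noindent
Indeed, define $V_\cH$ by the trace part of $\{\cS,\bar\cS\}$. Then (a) and (b)
give all brackets that do not contain $\cH$ as an argument. The Jacobi identity
gives the brackets of $\cH$ with kinematical generators. It also gives
$[\cH,\cS^i]=[\cH,\bar\cS_i]=0$ if we write $\cH=\{\cS^j,\bar\cS_j\}$ with a
fixed $j\ne i$. Finally $[\cH,\cH]=0$ follows from these.

To solve (a) we use the $2\times2$ matrices and the spinor
$$
k_{12}=k_1+k_2\,,\qquad r=k_1k_{12}^{-1}=x+\rho\,,\qquad\bar r=1-r\,,\qquad
\Lambda=\bar r\xi_1-r\xi_2\,.
$$
Here $\rho$ is traceless, and $\xi_1,\xi_2,\xi_3$ now refer to the three fields.
A kernel annihilated by $k,\cQ,\bar\cQ$ is $\delta^4(\sum k_a)\delta^8(\Xi)$,
with $\Xi=\sum\xi_a$, times a function of $k_{12},r,\Lambda,y_a$. We call this
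function the reduced kernel. Thus
\begin{equation}\label{VS}
V_\cS^\alpha=\delta^4({\textstyle\sum}k_a)\delta^8(\Xi)\,
\frac{s^\alpha}{\det k_{12}}\,,\qquad
V_{\bar\cS}^\da=\delta^4({\textstyle\sum}k_a)\delta^8(\Xi)\,
\frac{(k_{12}^{-1})^{\da\alpha}\bar s_\alpha}{\det k_{12}}\,,
\end{equation}
where $s,\bar s$ are $su(2)\oplus su(4)$ covariant functions of $r,\Lambda,y_a$.
The power of $\det k_{12}$ is the one that $J^{+-}$ requires when $s,\bar s$
have degrees 3 and 5 in $\Lambda$. For other degrees only this power changes,
the square root being taken with the sign of $p_1^++p_2^+$.

The condition $\rho=0$ says that the three fields have the same $w$ and $z$, and
then $x=-p_1^+/p_3^+$. Let $\delta^3(\rho)$ be the delta function of the
traceless part of the hermitean matrix $k_{12}^{-1/2}k_1k_{12}^{-1/2}$, and let
$\delta_S=\delta(y_1,y_3)\delta(y_2,y_3)$. We call a kernel {\it local of order
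$n$} if it is a sum of at most $n$-th derivatives of $\delta^3(\rho)\delta_S$
with respect to $\rho,y_1,y_2$. Its coefficients must be smooth on $S^5$ and
polynomial in $\Lambda$, $x^{\pm1}$, $(1-x)^{\pm1}$. This is the usual light
cone locality: finitely many transverse derivatives, and arbitrary powers of
$p_a^+$.

Given (a), the three expressions in (b) are annihilated by $\cQ$ and $\bar\cQ$.
For example, $\cQ$ maps the order $g$ term of $\{\cS,\bar\cS\}$ to
$V_{[\cQ,\{\cS,\bar\cS\}]}$, which is a pure trace. They are therefore
determined by their reduced kernels. These are found by integrating over
$k_3,\xi_3$ and setting $\xi_1=-\xi_2=\Lambda$. This operation removes
$\bar\cS_3$, which is proportional to $\xi_3$, and $\cS_3$, which is a total
$\xi_3$ derivative. With $\Theta^\alpha=\partial/\partial\Lambda_\alpha$, the
Grassmann derivatives of the first two fields become $\Theta\bar r$ and
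$-\Theta r$. Their operators $m$ generate
\begin{align*}
\delta k_{12}&=\epsilon rk_{12}\,,&\delta r&=\bar r\epsilon r\,,&
\delta\Lambda&=\bar r\epsilon\Lambda&&\hbox{(first field)},\\
\delta k_{12}&=\epsilon\bar rk_{12}\,,&\delta r&=-r\epsilon\bar r\,,&
\delta\Lambda&=r\epsilon\Lambda&&\hbox{(second field)}.
\end{align*}
The $k_{12}$ derivatives cancel in $\cS_1+\cS_2$. As a result $\cS^\alpha$ and
$\bar\cS^\da$ act as $\sigma^\alpha$ and
$(k_{12}^{-1})^{\da\alpha}\bar\sigma_\alpha$, where
\begin{align}
\bar\sigma_\alpha&=(\cD+r^{-1}L_1-\bar r^{-1}L_2)_\alpha{}^\beta\Lambda_\beta\,,
\label{sig}\\
\sigma^\alpha&=(\Theta r\bar r)^\beta\cD_\beta{}^\alpha
-\bigl(\Theta(\bar rL_1-rL_2)\bigr)^\alpha+2(\Theta\rho)^\alpha
+\sm_\beta{}^\gamma(\bar r_\gamma{}^\alpha\bar r_\delta{}^\beta
-r_\gamma{}^\alpha r_\delta{}^\beta)\Theta^\delta\,.\nonumber
\end{align}
Here $\sm_\beta{}^\alpha=\Lambda_{\beta i}\Theta^{\alpha i}$ and
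$\cD_\alpha{}^\beta=\partial/\partial r_\beta{}^\alpha
=(\half\partial_x+d)_\alpha{}^\beta$, with $d$ traceless. With
$I=(\alpha,i)$ and $J=(\beta,j)$, condition (b) becomes
\begin{equation}\label{eqs}
\bar\sigma_I\bar s_J+\bar\sigma_J\bar s_I=0\,,\qquad
\sigma^Is^J+\sigma^Js^I=0\,,\qquad
\sigma^I\bar s_J+\bar\sigma_Js^I=\delta^i_jH_\beta{}^\alpha\,,
\end{equation}
where the last equation also defines $H$.

\medskip
{\bf Cubic vertex of $IIB$ supergravity}.
Put $t=x(1-x)$, $t'=1-2x$, and
$$
\cL=\frac{L_1}{x}-\frac{L_2}{1-x}\,,\qquad\cN=-\partial_x\cL\,,\qquad
c=\frac1{4t}\Bigl(\frac{C_1}{x}+\frac{C_2}{1-x}-C_3\Bigr).
$$
We also use $\Lambda^\alpha=\epsilon^{\alpha\beta}\Lambda_\beta$ and
$\Theta_\alpha=\epsilon_{\alpha\beta}\Theta^\beta$ with
$\epsilon^{12}=\epsilon_{12}=1$, and
$\Lambda^8=\Lambda_{11}\cdots\Lambda_{14}\Lambda_{21}\cdots\Lambda_{24}$.

\smallskip\noindent
{\bf Statement 1}. {\it The kernels
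\begin{equation}\label{vertex}
\boxed{\begin{aligned}
s^{\alpha i}&=t\,\epsilon^{ijkn}\Lambda^\alpha_j\Lambda^\beta_k\,
\bigl[(d+2\cL)\Lambda\bigr]_{\beta n}\;\delta^3(\rho)\,\delta_S\,,\\
\bar s_{\alpha i}&=\epsilon_{ijkn}\Theta_\alpha^j\Theta_\beta^k\,
\bigl[\Theta(d-2\cL)\bigr]^{\beta n}\,\Lambda^8\;\delta^3(\rho)\,\delta_S
\end{aligned}}
\end{equation}
solve (\ref{eqs}), so that $psu(2,2|4)$ closes to order $g$. The vertex is
symmetric in the three fields, and it is real for a suitable phase of $g$.}
\smallskip

Equations (\ref{eqs}) are verified in the Appendix. Symmetry and reality are
proved at the end of the next section.

For calculations we use $u=\Lambda_1$ and $v=\Theta^2$ as creation operators on
$$
|0\rangle=\Lambda_{21}\Lambda_{22}\Lambda_{23}\Lambda_{24}\,
\delta^3(\rho)\delta_S\,,
$$
so that $\Lambda_2=\partial_v$ and $\Theta^1=\partial_u$. The vacuum is not
written below. Define
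\begin{gather*}
\av X=u_jv^iX_i{}^j\,,\qquad e=\av1\,,\qquad
d=\begin{pmatrix}d_0&d_+\\ d_-&-d_0\end{pmatrix},\qquad
\rho=\begin{pmatrix}\rho_0&\rho_+\\ \rho_-&-\rho_0\end{pmatrix},\\
\varphi_1=2d_+e+2d_0e^2-d_-e^3\,,\qquad\varphi_2=6d_++4d_0e-d_-e^2\,.
\end{gather*}
We have $v^i=\frac16\epsilon^{ijkn}\Lambda_{2j}\Lambda_{2k}\Lambda_{2n}$ and
$u_i=\frac16\epsilon_{ijkn}\Theta^{1j}\Theta^{1k}\Theta^{1n}\Lambda^8$ on the
vacuum, with the delta functions understood. Acting on these with $e$ and
$\av\cL$, and using $\tr\cL=0$, brings (\ref{vertex}) to the form
\begin{equation}\label{comp}
\begin{gathered}
\bar s_a=u\varphi_a+e^{2-a}(6u\av\cL+2e\,\cL u)\,,\qquad
\tilde s_a=v\varphi_a+e^{2-a}(6v\av\cL+2e\,v\cL)\,,\\
s^1=t\tilde s_2\,,\qquad s^2=-t\tilde s_1\,,\qquad a=1,2\,.
\end{gathered}
\end{equation}
The Appendix also gives $H_\beta{}^\alpha=t\,T_0\,\delta_\beta^\alpha+\hat
H_\beta{}^\alpha$, where
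\begin{align}
T_0={}&6d_+^2+6d_+d_0e+(2d_0^2-d_+d_-)e^2-d_0d_-e^3+\tfrac14d_-^2e^4\nonumber\\
&+3\av\cL(2d_++2d_0e-d_-e^2)+3\av\cL^2+ce^2\,,\label{T0}\\
\hat H_2{}^2={}&t'\bigl(3d_+e+2d_0e^2-\half d_-e^3+3e\av\cL\bigr)+2te\av\cN\,.
\nonumber
\end{align}
Here $T_0$ is an $su(2)$ singlet, and the triplet $\hat H$ is fixed by the
component shown. The commutators of $\cH$ with $\cQ,\bar\cQ$ then determine the
full kernel,
$$
V_\cH^{\alpha\da}=\frac{\delta^4(\sum k_a)}{\det k_{12}}
\Bigl[\delta^8(\Xi)\Bigl((k_{12}^{-1})^{\da\beta}H_\beta{}^\alpha
-(k_3^{-1}\xi_3)^\da_i\,s^{\alpha i}\Bigr)
-\frac{\partial\delta^8(\Xi)}{\partial\Xi_{\alpha i}}
(k_{12}^{-1})^{\da\beta}\bar s_{\beta i}\Bigr].
$$
The component $V_\cH^{2\dot2}$ is the cubic term of the Hamiltonian $P^-$, and
hence of the light cone action. It contains at most two transverse derivatives.

Two comments are useful.
(i) We show below that the leading part of $T_0$, on the ten-dimensional light
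cone, is the unique state annihilated by the sixteen dynamical supercharges of
flat space. It is quartic in $\Lambda$ and quadratic in momenta, and so it is
the flat vertex of \cite{gs}.
(ii) The sphere enters (\ref{vertex}) only through $su(4)$ generators acting on
the overlap of three scalar harmonics. Levels $l_1,l_2,l_3$ therefore couple
only if their sum is even and the triangle inequalities hold. The primary of
level $l$ has dimension $l+2$, so extremal triples of multiplets do not couple.
Likewise, two fields of level zero do not source higher levels. These known
properties \cite{lmrs,dms} are manifest here for all components at once.

\medskip
{\bf Classification of cubic vertices}.
The Casimir operators $C_a$ commute with the free generators, so they map
solutions to solutions. There are no other local possibilities.

\smallskip\noindent
{\bf Statement 2}. {\it Every local solution of (\ref{coc}), of any order and
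any Grassmann degree, is the sum of a trivial solution and the vertex
(\ref{vertex}) multiplied by a polynomial $h(C_1,C_2,C_3)$ with constant
coefficients. The polynomial is unique. It is symmetric for a Bose symmetric
solution, and constant for a solution of order one.}
\smallskip

We prove this by induction on the order $n$ of $(s,\bar s)$. The {\it symbol}
of a kernel is its part with the largest number of derivatives, taken at a fixed
point of $S^5$. It is a polynomial in $\Lambda$, in $d$ and in two tangent
momenta $\pi_1,\pi_2$ on $S^5$, covariant under $so(3)\oplus so(5)$. By
(\ref{LL}), the symbol of $\cL$ is a traceless matrix with $\cL^2=c$, where
$c=-\frac14(\pi_1/x-\pi_2/(1-x))^2$. The symbols of $\bar\sigma$ and $\sigma$
are $\psi$ and $t\bar\psi$, where
$$
\psi=(d+\cL)\Lambda\,,\qquad\bar\psi=\Theta(d-\cL)\,,\qquad
\{\bar\psi^I,\psi_J\}=\Delta\,\delta^I_J\,,\qquad\Delta=d_0^2+d_+d_--c\,.
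$$
The quadratic form $\Delta$ is nondegenerate in eight variables. In the first
two steps $s,\bar s$ denote the order $n$ symbols of the solution.

{\it Step 1.} Allow division by $\Delta$. Then $\psi$ and $\bar\psi/\Delta$ are
fermionic creation and annihilation operators, with number operator
$\hat n\le8$. Contracting $\psi_I\bar s_J+\psi_J\bar s_I=0$ with
$\bar\psi^I/\Delta$ gives
$(9-\hat n)\bar s_J=\psi_J\bar\psi^I\bar s_I/\Delta$. Hence
$\bar s_J=\psi_J\bar F$ for some $\bar F$. In the same way
$s^I=t\bar\psi^IF$. The third equation in (\ref{eqs}) now says that
$\psi_J\bar\psi^I(F-\bar F)=0$ whenever the $su(4)$ indices of $I$ and $J$
differ. These operators generate $sl(8)$, so $F-\bar F$ is a combination of the
empty and the filled state. The former can be absorbed in $F$ and the latter in
$\bar F$. Thus $F=\bar F$, and this $F$ is unique and therefore invariant.

The symbol of $H_\beta{}^\alpha$ is then $tT\delta_\beta^\alpha$ with
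$T=\Delta F$. So $T$ is a polynomial of degree $n+1$ in the momenta, and
\begin{equation}\label{cone}
\psi_IT=\bar\psi^IT=0\qquad\hbox{on the cone }\Delta=0\,.
\end{equation}
For the vertex (\ref{vertex}), $T$ is the symbol of $T_0$.

{\it Step 2.} At a generic point of the cone we can choose bases in which
\begin{equation}\label{point}
d={\rm diag}(a,-a)\,,\qquad\cL={\rm diag}(a,a,-a,-a)\,,\qquad a\ne0\,.
\end{equation}
The nonzero $\psi,\bar\psi$ are then proportional to
$u_1,u_2,v^1,v^2$ and to the derivatives with respect to $u_3,u_4,v^3,v^4$.
Equations (\ref{cone}) have a one-dimensional space of solutions. It is spanned
by $T_0=24a^2u_1v^1u_2v^2$, which also proves comment (i) above. Therefore
$T=hT_0$ on the cone, with $h$ rational.

The coefficients of $1$ and $e^4$ in $T_0$ are $6d_+^2$ and $d_-^2/4$. So $h$ is
regular outside the locus $d_+=d_-=0$, which has codimension two in the cone.
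The cone is a normal variety, and hence $h$ is a polynomial, of degree $n-1$ in
the momenta. In particular, a solution of order zero must vanish.

Invariant polynomials are generated by $d_0^2+d_+d_-$ and the products
$\pi_a\cdot\pi_b$. The first of these can be eliminated by $\Delta=0$. The
others are linear combinations of the symbols of $C_1,C_2,C_3$. We conclude that
$$
T=h(x;C_1,C_2,C_3)\,T_0+\Delta F_1\,,
$$
where $F_1$ is an invariant polynomial. By averaging over $SU(2)\times SU(4)$,
$F_1$ is the symbol of an invariant local kernel. We subtract the trivial
solution generated by this kernel. What remains differs from $h$ times
(\ref{vertex}) by kernels of order less than $n$.

{\it Step 3.} It remains to show that $h$ does not depend on $x$. From now on
$\bar s$ is the kernel (\ref{vertex}). Write the solution as $h\bar s+Y$, with
$Y$ of order less than $n$. Since
$[\bar\sigma_I,h]=\half(\partial_xh)\Lambda_I$, the order $n$ part of the first
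equation in (\ref{eqs}) is
$$
\psi_IY_J+\psi_JY_I=-\half(\partial_xh)(\Lambda_I\bar s_J+\Lambda_J\bar s_I)\,.
$$
For any $x,\pi_1,\pi_2$ with $c\ne0$ we can choose $d$ as in (\ref{point}).
Take $I=(2,1)$ and $J=(1,3)$. Then $\psi_I=\psi_J=0$. On the other hand,
(\ref{comp}) gives
$$
\bar s_I=12a\,u_1u_2v^2\,,\qquad\bar s_J=12a\,u_3u_1v^1u_2v^2\,,\qquad
\Lambda_I\bar s_J+\Lambda_J\bar s_I=24a\,u_3u_1u_2v^2\ne0\,.
$$
Hence $\partial_xh=0$. Subtracting $h$ times (\ref{vertex}) leaves a solution of
lower order, which completes the induction.

Finally, suppose that $h\ne0$ times (\ref{vertex}) were trivial. The leading
symbols would then satisfy $hT_0=\Delta F$ with $F$ polynomial. This is
impossible, because $T_0\neq0$ on the cone and the symbols of the $C_a$ are
algebraically independent there. So $h$ is unique, and (\ref{vertex}) itself
cannot be removed by a local redefinition. The claim about Bose symmetry follows
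from uniqueness and the symmetry of (\ref{vertex}), which we prove next.

Statement 2 shows in particular that all nontrivial cubic vertices conserve the
$U(1)$ charge that counts $\xi$. This is a bulk counterpart of the selection
rule of \cite{hsw}.

{\it Bose symmetry.} At $\rho=0$ write $k_a=\mu_a\hat k$, with $\det\hat k=1$
and $\mu_a=p_a^+\zeta$. Let $P_{a\pm}$ be the derivative along $H^3$ of the
$a$-th field, written as a traceless matrix, plus $\pm2L_a$. At leading order
$x=-\mu_1/\mu_3$ and
$$
\Lambda=\frac{\mathbf\Lambda}{\mu_3}\,,\qquad
d\pm2\cL=\frac{\mu_3{\bf P}_\pm}{\mu_1\mu_2}\,,\qquad
{\mathbf\Lambda}=\mu_1\xi_2-\mu_2\xi_1\,,\qquad
{\bf P}_\pm=\mu_1P_{2\pm}-\mu_2P_{1\pm}\,.
$$
Both ${\mathbf\Lambda}$ and ${\bf P}_\pm$ are totally antisymmetric in the three
fields, the latter up to terms of lower order. The measure
$d^4k_1d^4k_2\,\delta^3(\rho)$ is a constant times
$\mu_3^6\,d\mu_1d\mu_2\,d\hat k$. Relative to the symmetric measure
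$d\mu_1d\mu_2\,d\hat k$, the leading terms of (\ref{VS}) therefore have the form
${\mathbf\Lambda}^3{\bf P}_+$ and
${\mathbf\Lambda}^5{\bf P}_-/(\mu_1\mu_2\mu_3)$. These are symmetric. The
difference between the vertex and any permutation of it is thus a solution of
order zero, and it vanishes by Step 2.

{\it Reality.} The reality condition of \cite{met} relates $\Phi(-k)$ to a
Grassmann Fourier transform of $\Phi(k)^\dagger$ whose kernel does not depend on
$y$. It induces an antilinear involution on local solutions. This involution
preserves the order and exchanges the degrees 3 and 5 in $\Lambda$. By
Statement 2, the conjugate of (\ref{vertex}) is a multiple of (\ref{vertex})
plus a trivial solution, with $F$ of order zero and quartic in $\Lambda$. The
coefficient of $d$ is independent of $y$ in both vertices, so $F$ is independent
of $y$ and is an $su(2)\oplus su(4)$ singlet. But the quartic polynomials form
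$({\bf5},{\bf1})+({\bf3},{\bf15})+({\bf1},{\bf20'})$, and hence $F=0$. The
multiple is then a phase, which can be compensated by the phase of $g$.

\medskip
{\bf Conclusions}.
We have extended the light cone superfield formulation of $IIB$ supergravity in
$AdS_5\times S^5$ to cubic order, for the whole Kaluza-Klein spectrum. The
vertex (\ref{vertex}) is the only nontrivial local vertex whose supercharges are
of first order in transverse derivatives, and it has the Green-Schwarz vertex as
its leading term. These two facts are the basis for identifying it with the
supergravity interaction. Vertices with more derivatives only reweight the
triples of Kaluza-Klein levels. The following problems remain:

(i) the quartic vertex, which closure at order $g^2$ should determine;

(ii) the computation of boundary correlators from (\ref{vertex}), which would
also express $g$ through the rank of the gauge group;

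(iii) the analogous vertices in $AdS_4\times S^7$ and $AdS_7\times S^4$.

\medskip
{\bf Appendix}.
We verify (\ref{eqs}) for the kernels (\ref{comp}). In each equation we check
one component of $su(2)$ weight zero, with arbitrary $su(4)$ indices. The other
components follow by raising and lowering.

{\it Rules.} On polynomials in $d$ acting on the vacuum,
$\rho_0=-\half\partial/\partial d_0$ and $\rho_\pm=-\partial/\partial d_\mp$.
A dot denotes $\partial/\partial e$, and $N_u,N_v,N_\Lambda$ denote degrees.

From (\ref{LL}) and $(L_1+L_2+L_3)\delta_S=0$ we get
$(L_1L_2+L_2L_1)\delta_S=\frac14(C_3-C_1-C_2)\delta_S$, and hence
$\cL^2\delta_S=(c+2\cN)\delta_S$. In terms quadratic in $\cL$, we denote by $A$
the copy that comes from $\sigma$ or $\bar\sigma$, and by $B$ the copy that comes
from the kernel. The operator $A$ acts last, wherever it stands in a matrix
product. Then
\begin{equation}\label{order}
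A_i{}^jB_k{}^n=\half\{\cL_i{}^j,\cL_k{}^n\}
+\half(\delta_k^j\cN_i{}^n-\delta_i^n\cN_k{}^j)\,.
\end{equation}
In the symmetric part, the entries of $\cL$ may be treated as commuting, with
$\cL^2=c$. An arrow will denote the commutator part, for example $AB\to2\cN$.

Let $f_Y=Y_n{}^m\partial_{v^m}\partial_{u_n}$. It gives $f_Y\av X=\tr XY$. On a
product it also contracts pairs of factors: the pair $\av X\av Z$ gives
$-\av{XYZ+ZYX}$, and the pair $\av Zu$ gives $-YZu$. The operators $e$ and
$f=f_1$ are the raising and lowering operators of the $su(2)$ that acts on
$\Lambda$. For traceless $X$ and $\ell=\cL u$, the weight zero polynomials
$$
U_{ij}=2u_iu_j\av\cL+e(\ell_iu_j+u_i\ell_j)\,,\qquad
W=6\av X\av\cL+3e\av{\{X,\cL\}}-e^2\tr X\cL
$$
are annihilated by $f$. They are therefore singlets, and $eU_{ij}=eW=0$.
Applying $f_\cL$ to these two identities gives, for symmetrized products,
\begin{gather}
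(\ell_iu_j+u_i\ell_j)\av\cL+e\ell_i\ell_j+ce\,u_iu_j=0\,,\label{id1}\\
\av{\{X,\cL\}}\av\cL+e\av{\cL X\cL}-e\av\cL\tr X\cL+ce\av X=0\,.\label{id2}
\end{gather}
We also need
$$
\Pi\equiv d_0\varphi_2-d_+\dot\varphi_2-d_-\varphi_1-d_0\dot\varphi_1=d_-^2e^3\,.
$$
This annihilates $u_iu_j$ and, for traceless $X$, also $\av X$.

{\it Operators.} On kernels of order one, (\ref{sig}) becomes
\begin{align*}
\bar\sigma_1&=(\half\partial_x+d_0+\cL-\rho_0\cN)u+(d_+-\rho_+\cN)\partial_v\,,\\
\bar\sigma_2&=(d_--\rho_-\cN)u+(\half\partial_x-d_0+\cL+\rho_0\cN)\partial_v\,,
\end{align*}
and $\sigma=t\sigma_0+t'(\sigma_1+\half\Theta\rho\,\partial_x)+\sigma_2$, where
\begin{align*}
\sigma_0^1&=\partial_u(\half\partial_x+d_0-\cL+\rho_0\cN)+v(d_-+\rho_-\cN)\,,\\
\sigma_0^2&=\partial_u(d_++\rho_+\cN)+v(\half\partial_x-d_0-\cL-\rho_0\cN)\,,\\
\sigma_1^1&=\partial_u(N_u-2+\rho_0d_0+\rho_+d_--\rho_0\cL)
+v(f+\rho_-d_0-\rho_0d_--\rho_-\cL)\,,\\
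\sigma_1^2&=e\partial_u+\partial_u(\rho_0d_+-\rho_+d_0-\rho_+\cL)
+v(3-N_v+\rho_-d_++\rho_0d_0+\rho_0\cL)\,,\\
\sigma_2^\alpha&=(\Theta\rho)^\alpha(5-N_\Lambda)-\Theta^\alpha\tr\rho\sm\,.
\end{align*}
For $\sigma_2$ we used $\{\sm,\rho\}=N_\Lambda\rho+\tr\rho\sm$ and the fact that
$\rho^2\cD$ acts as $-\rho$ on such kernels.

The operator $\rho$ removes the $\cL$ terms of (\ref{comp}). Hence
$\rho\,\partial_x$ annihilates $\bar s$ and $\tilde s$. The $d$ terms contain
only spin $3/2$ polynomials in $\Lambda$. The operator $\tr\rho\sm$ would turn
them into a doublet without derivatives, and so it gives zero. Thus
$\sigma_2\bar s=0$ and $\sigma_2\tilde s=2\Theta\rho\,\tilde s$.

{\it First equation.} We compute
$\bar\sigma_{1i}\bar s_{2j}+\bar\sigma_{2j}\bar s_{1i}$, using
$(Y\partial_v)_i\,u_j\av Z=-(YZu)_iu_j$ and writing $\nu=\cN u$. The terms of
each type are
\begin{align*}
dd:&\quad\Pi\,u_iu_j\,,\qquad\qquad d\cL:\quad-3d_-eU_{ij}\,,\\
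\cL\cL:&\quad6\bigl[(Au)_iu_j-(Au)_ju_i\bigr]\av B+2e(Au)_i(Bu)_j
-4e(Au)_j(Bu)_i-6e(ABu)_ju_i\,,\\
\partial_x:&\quad-6u_iu_j\av\cN-4eu_i\nu_j-2e\nu_iu_j\,,\qquad\qquad
\rho:\quad4e\nu_iu_j-4eu_i\nu_j\,.
\end{align*}
The first line vanishes. The symmetric part of the second line is six times
(\ref{id1}). By (\ref{order}),
$$
(Au)_iu_j\av B\to\half(u_iu_j\av\cN-e\nu_iu_j)\,,\qquad
(Au)_i(Bu)_j\to\half(u_i\nu_j-\nu_iu_j)\,.
$$
So the commutator part of the second line is
$6u_iu_j\av\cN+8eu_i\nu_j-2e\nu_iu_j$, which cancels the third line.

{\it Second equation.} We must show that
$\sigma^{1i}(t\tilde s_1^j)=\sigma^{2j}(t\tilde s_2^i)$. We have
$$
\sigma(t\tilde s)=t^2\sigma_0\tilde s+tt'(\sigma_1+\half\Theta)\tilde s
+(2t+\half t'^2)\Theta\rho\,\tilde s\,.
$$
The substitution $u\to v$, $v\to-u$, $d\to-d$, $\rho\to-\rho$, $L_a\to-L_a^T$
preserves all the rules above. It maps $\bar\sigma_1,\bar\sigma_2,\bar s_a$ to
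$\sigma_0^2,-\sigma_0^1,-\tilde s_a$. The $\sigma_0$ terms therefore agree by the
first equation. The other terms agree by direct evaluation:
\begin{align*}
(\sigma_1+\half\Theta)^{1i}\tilde s_1^j=(\sigma_1+\half\Theta)^{2j}\tilde s_2^i
&=v^iv^j(2d_++d_-e^2)-2e\bigl[(v\cL)^iv^j+v^i(v\cL)^j\bigr]\,,\\
(\Theta\rho)^{1i}\tilde s_1^j=(\Theta\rho)^{2j}\tilde s_2^i&=-4e\,v^iv^j\,.
\end{align*}

{\it Third equation.} We take $\alpha=\beta=2$ and contract the $su(4)$ indices
with a matrix $X$. The left hand side becomes
\begin{equation}\label{mixed}
t\,\bigl[\sigma_0^2X\cdot\bar s_2-X\bar\sigma_2\cdot\tilde s_1\bigr]
+t'\bigl[\sigma_1^2X\cdot\bar s_2-\half X\partial_v\cdot\tilde s_1\bigr]\,.
\end{equation}
It is evaluated with the following formulas, which hold for any matrix $Y$:
\begin{align*}
vY\cdot\bar s_2&=-\av Y\varphi_2-6\av Y\av B-2e\av{YB}\,,\\
\partial_uY\cdot\bar s_2&=(\varphi_2+6\av B)\tr Y-\av Y\dot\varphi_2-6\av{BY}
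-2\av{YB}+2e\,\tr YB\,,\\
Yu\cdot\tilde s_1&=\av Y\varphi_1+6e\av Y\av B+2e^2\av{BY}\,,\\
Y\partial_v\cdot\tilde s_1&=(\varphi_1+6e\av B)\tr Y-\av Y\dot\varphi_1
-6\av Y\av B-6e\av{YB}-4e\av{BY}+2e^2\tr BY\,.
\end{align*}
Let $X$ be traceless. The second bracket in (\ref{mixed}) vanishes, because both
of its terms equal
$$
-\half\av X\dot\varphi_1-3\av X\av\cL-3e\av{X\cL}-2e\av{\cL X}+e^2\tr X\cL\,.
$$
In the first bracket, with $R=2e\av{\{X,\cN\}}-e^2\tr X\cN$, the terms are
\begin{align*}
dd:&\quad\Pi\av X\,,\qquad d\cL:\quad-d_-eW\,,\qquad
\partial_x:\quad-R\,,\qquad\rho:\quad-2R\,,\\
\cL\cL:&\quad6\av{AX+XA}\av B-6e\av B\tr XA+2e\av{AXB}+4e\av{BXA}\\
&\quad+6e\av{XAB}-2e^2\tr BXA\,.
\end{align*}
The $dd$ and $d\cL$ terms vanish. The symmetric part of the $\cL\cL$ terms is six
times (\ref{id2}). For their commutator part, (\ref{order}) gives
\begin{gather*}
\av{AX+XA}\av B\to\half e\av{[\cN,X]}\,,\qquad
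\av B\tr XA\to\half\av{[X,\cN]}\,,\\
AXB\to-\half\tr X\cN\,,\qquad BXA\to\half\tr X\cN\,.
\end{gather*}
These contributions add up to $3R$, which cancels the $\partial_x$ and $\rho$
terms. So (\ref{mixed}) vanishes for traceless $X$, and the third equation holds.

Finally, for $X=1$ the expression (\ref{mixed}) equals $4H_2{}^2$. The same four
formulas give $4T_0+8e\av\cN$ for the first bracket and
$12d_+e+8d_0e^2-2d_-e^3+12e\av\cL$ for the second. This is (\ref{T0}).

\end{document}
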